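\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\M}{T^1\mathcal{M}(S)}
\newcommand{\Mod}{\mathrm{Mod}(S)}

\begin{document}
\title{Weil-Petersson dynamics from a local closing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Hamenst\"adt on the
Weil-Petersson metric. One describes the action of a subgroup of the
mapping class group on its limit set. The other approximates invariant
measures of the geodesic flow on moduli space by closed orbits.
Closed orbits are found by straightening broken geodesics with
Brouwer's theorem, applied to small balls in Teichm\"uller space.
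A single closed orbit suffices even if the measure is not ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type whose Teichm\"uller
space $\T$ has complex dimension at least two. The
\emph{Weil-Petersson metric} on $\T$ is negatively curved and
incomplete. Its completion $\overline{\T}$ is a ${\rm CAT}(0)$-space
which fails to be locally compact. The extended mapping class group
$\Mod$ acts on this space by isometries, and hence on its visual
boundary $\partial\overline{\T}$ by homeomorphisms.

All orbits in $\T$ of a subgroup $G<\Mod$ accumulate on the same closed
invariant subset $\Lambda$ of the boundary, the \emph{limit set} of $G$.
One calls $G$ \emph{non-elementary} if $\Lambda$ has more than two points.
The purpose of this note is to simplify the proofs of the two theorems
of Hamenst\"adt's paper \cite{H09}. The first is the following.

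\begin{theo}\label{thm1}
Suppose that $G<\Mod$ is non-elementary and contains a pseudo-Anosov
element. Then its limit set $\Lambda$ has the following properties.
\begin{enumerate}
\item Every $G$-orbit in $\Lambda$ is dense, and no point of $\Lambda$
is isolated.
\item The fixed point pairs of the pseudo-Anosov elements of $G$ form a
dense subset of $\Lambda\times\Lambda$.
\item Some $G$-orbit in $\Lambda\times\Lambda$ is dense.
\end{enumerate}
\end{theo}

The second concerns the \emph{Weil-Petersson geodesic flow} $\Phi^t$ on
$\M=T^1\T/\Mod$. This flow is only partially defined, and invariance of
a measure includes the requirement that almost every orbit exists for
all times. A \emph{periodic measure} is the invariant probability
measure on a single closed orbit.

\begin{theo}\label{thm2}
Periodic measures are weak$^*$-dense in the space of all
$\Phi^t$-invariant Borel probability measures on $\M$.
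\end{theo}

In \cite{H09} this is proved for ergodic measures, and the general case
is deduced by convexity, which yields convex combinations of periodic
measures. We obtain single orbits in all cases.

The main task is to close up an orbit which almost returns.
For complete manifolds there is a classical method, which applies
Brouwer's theorem to discs in the sphere at infinity; see
\cite[Section III.3]{B95}, \cite{E96} and the appendix of \cite{CS10}.
These discs are missing here, since the directions of geodesics of
finite length are dense \cite{Br05}. Hamenst\"adt uses instead that every
isometry of $\overline{\T}$ is semisimple. She then excludes fixed points
and locates the axis by applying the Gau\ss{}-Bonnet theorem to long
ruled triangles, keeping track of the time spent in the thick part.
Ruled triangles also appear in the earlier work of Brock, Masur and
Minsky \cite{BMM10}, who proved that closed orbits are dense and that
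the flow is topologically transitive.

We construct the axis directly where it is needed. Given a point $x$ and
an isometry $k$, consider the map
\[
y\longmapsto\text{the point of the segment $[k^{-1}y,ky]$ nearest to $x$}.
\]
If $k^{-1}x$ and $kx$ are far from $x$ and lie in almost opposite
directions, this map sends a small ball about $x$ into itself.
A fixed point lies on an axis of $k$. The argument needs strictly
negative curvature only near $x$, and it needs no classification of
isometries, ruled surfaces or estimates along the orbit. The same local
geometry replaces three ingredients of the original proof of
Theorem \ref{thm1}: the contraction property of axes, the asymptoticity
theorem of \cite{BMM10}, and McCarthy's theorem on products of
pseudo-Anosov elements.

The remaining ideas are known. The map above is in the spirit of
Birkhoff's curve shortening. The passage from closing and linking orbit
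segments to the density of periodic measures goes back to Sigmund
\cite{S72}, and was carried out on non-compact spaces by Coud\`ene and
Schapira \cite{CS10}; see also \cite{GK18}. The outline of our proof of
Theorem \ref{thm1} follows \cite[Chapter III]{B95} and \cite{H09}.

Section 2 contains two lemmas on angles, and Section 3 the closing
lemma. Theorem \ref{thm1} is proved in Section 4 and Theorem \ref{thm2}
in Section 5. The ergodic case of Theorem \ref{thm2} does not use
Section 4, and a final remark shows how to avoid that section in general.

\section{Basic geometry of Weil-Petersson triangles}

In this section we list the background we use and deduce two estimates
for angles. Write $X=\T$, $\Gamma=\Mod$,
$\partial X=\partial\overline{\T}$ and $X^*=X\cup\partial X$.
Geodesics have unit speed. We take the following facts from
\cite{W87,W03,DW03}.

\smallskip
\emph{The space $X$ is a Riemannian manifold of negative sectional
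curvature, and $\Gamma$ acts on it isometrically and properly
discontinuously. Its completion is ${\rm CAT}(0)$. Segments between points
of $X$, and infinite geodesic rays starting in $X$, are contained in $X$.}
\smallskip

For $x\in X$ and $p\in X^*-\{x\}$ let $[x,p]$ be the segment or ray from
$x$ to $p$, and let $u(x,p)$ be its initial unit vector. The angle between
$u(x,p)$ and $u(x,q)$ is denoted by $\angle_x(p,q)$. We put
$d(x,p)=\infty$ if $p\in\partial X$. The following standard facts can be
found in \cite[Chapters II.1, II.2, II.8, II.9]{BH99}.

\begin{itemize}
\item[(C1)] The distance between two geodesics is a convex function.
Hence two rays $[x,\xi]$, $[y,\xi]$ stay within distance $d(x,y)$.
If corresponding endpoints of two segments are at most $\rho$ apart, then
their lengths differ by at most $2\rho$, and points with the same
parameter are at most $3\rho$ apart.
\item[(C2)] For distinct $x,y\in X$ and $p\in X^*-\{x,y\}$ we have
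$\angle_x(y,p)+\angle_y(x,p)\leq\pi$. A triangle in $X$ which is not
contained in a geodesic has angle sum strictly less than $\pi$
(equality would make it flat).
\item[(C3)] If $x,p,q\in X$ and $d(p,q)\leq c<d(x,p)$, then
$\angle_x(p,q)\leq\arcsin(c/d(x,p))$.
\item[(C4)] A segment or ray contains a unique point $y$ nearest to a
given $x\in X$. If $y\neq x$, then $u(y,x)$ makes an angle of at least
$\pi/2$ with each direction of the segment or ray at $y$.
\end{itemize}

In particular, $u$ is continuous on the complement of the diagonal in
$X\times X$, and the point of a segment nearest to $x$ depends
continuously on the endpoints.

The first lemma is the classical observation that a triangle inherits
the angle defect of a small triangle cut off at one of its corners.

\begin{lemma}\label{defect}
For every compact $K\subset X$ and every $\alpha>0$ there is
$\delta>0$ with the following property. If $x\in\Gamma K$, if $y\in X$ and
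$p\in X^*$ have distance at least $\alpha$ from $x$, and if
$\alpha\leq\angle_x(y,p)\leq\pi-\alpha$, then
\[\angle_x(y,p)+\angle_y(x,p)\leq\pi-\delta.\]
\end{lemma}
\begin{proof}
We may assume that $x\in K$. Fix $r\in(0,\alpha)$ smaller than the
injectivity radius on $K$, and let $y'\in[x,y]$ and $p'\in[x,p]$ be the
points at distance $r$ from $x$. The triangles $xy'p'$ belong to a compact
family of non-degenerate triangles, so their angle sums are at most
$\pi-\delta$ for some $\delta>0$. Apply (C2) first to $yy'p$ and then to
$y'p'p$. This gives
\[
\angle_y(x,p)\leq\angle_{y'}(x,p)
\leq\angle_{y'}(x,p')+\angle_{y'}(p',p)
\leq\angle_{y'}(x,p')+\angle_{p'}(x,y').
\]
Now add $\angle_x(y,p)=\angle_x(y',p')$.
\end{proof}

The second lemma is a local version of \cite[Lemma III.3.1]{B95}.
Estimates of this kind are obtained from ruled surfaces in
\cite{BMM10,H09}.

\begin{lemma}\label{visible}
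For every compact $K\subset X$ and every $\rho>0$ there is $\theta>0$
such that for $x\in\Gamma K$, $p\in X$ and $q\in X^*$,
\[\angle_x(p,q)>\pi-\theta\quad\Longrightarrow\quad d(x,[p,q])<\rho.\]
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma \ref{defect} for $\alpha=\min\{\rho,\pi/4\}$, and
put $\theta=\min\{\delta,\pi/4\}$. Let $y\in[p,q]$ be nearest to $x$, and
suppose that $d(x,y)\geq\rho$. By (C4) and (C2), both $\angle_x(y,p)$ and
$\angle_x(y,q)$ are at most $\pi/2$. Their sum exceeds $\pi-\theta$, so
\[\pi/2-\theta<\angle_x(y,p)\leq\pi/2.\]
In particular $y\neq p$, and therefore $\angle_y(x,p)\geq\pi/2$.
This contradicts Lemma \ref{defect}.
\end{proof}

\section{Axes in Weil-Petersson space}

This section contains the closing lemma. An \emph{axis} of $k\in\Gamma$
is a geodesic $\gamma:\mathbb{R}\to X$ such that
$k\gamma(t)=\gamma(t+\tau)$ for some $\tau>0$ and all $t$.
Thus our axes always lie in $X$ itself.

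\begin{proposition}\label{closing}
For every compact $K\subset X$ and every $\rho>0$ there are $\theta,R>0$
with the following property. Let $k\in\Gamma$ and $m\geq1$, and let
$(x_j)_{j\in\mathbb{Z}}$ be points of $\Gamma K$ such that for all $j$,
\[
x_{j+m}=kx_j,\qquad d(x_j,x_{j+1})\geq R,\qquad
\angle_{x_j}(x_{j-1},x_{j+1})>\pi-\theta.
\]
Then $k$ has an axis which passes in order through points $y_j$ with
$y_{j+m}=ky_j$ and $d(x_j,y_j)\leq\rho$.
\end{proposition}
\begin{proof}
We may assume that $\rho$ is smaller than the injectivity radius on $K$.
Let $3\theta$ be the constant of Lemma \ref{visible}, and choose
$R>2\rho$ with $\arcsin(\rho/R)<\theta$. The space $C$ of all sequences
$y=(y_j)$ with $y_{j+m}=ky_j$ and $d(x_j,y_j)\leq\rho$ is homeomorphic to
a product of $m$ closed euclidean balls. For $y\in C$ let $F(y)_j$ be the
point of $[y_{j-1},y_{j+1}]$ nearest to $x_j$. By (C3),
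\[\angle_{x_j}(y_{j-1},y_{j+1})>\pi-3\theta,\]
so Lemma \ref{visible} gives $d(x_j,F(y)_j)<\rho$. Also
$F(y)_{j+m}=kF(y)_j$. Thus $F$ is a continuous self-map of $C$, and by
Brouwer's theorem it has a fixed point $y$.

Consecutive points of $y$ are distinct since $R>2\rho$, and
$y_j\in[y_{j-1},y_{j+1}]$ for all $j$. Hence the segments $[y_j,y_{j+1}]$
fit together to form a geodesic line, which $k$ translates.
\end{proof}

\section{Limit sets of non-elementary groups}

The goal of this section is Theorem \ref{thm1}. Pseudo-Anosov elements
enter only through the following result \cite{DW03,W03}:
\emph{an orientation preserving mapping class is pseudo-Anosov if and only
if it has an axis in $X$.} Passing to squares, we see that every element
of $\Gamma$ with an axis is pseudo-Anosov, and that a group containing a
pseudo-Anosov element contains an element with an axis. If $k$ has an axis
$\gamma$, we write $k^\pm=\gamma(\pm\infty)$. Then $k^{\pm n}y\to k^\pm$ for
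every $y\in X$.

For any $x\in X$, a sequence $p_i\in X^*$ converges to $\xi\in\partial X$
exactly when $d(x,p_i)\to\infty$ and $\angle_x(p_i,\xi)\to0$. So
$\partial X$ embeds in the unit sphere at $x$ and is second countable.
It is also completely metrizable, being the space of rays from $x$ in a
complete metric space with the topology of locally uniform convergence.

Let $G<\Gamma$ have limit set $\Lambda$. Fix $g\in G$ with an axis
$\gamma$ and translation length $\tau$, and put $x=\gamma(0)$, $a=g^+$ and
$b=g^-$.

\begin{lemma}\label{attract}
\begin{enumerate}
\item As $n\to\infty$, we have $g^n\xi\to a$ for $\xi\in\partial X-\{b\}$,
and $g^{-n}\xi\to b$ for $\xi\in\partial X-\{a\}$.
\item $\Lambda$ is the closure of $Ga\cup Gb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi(p)=\angle_x(p,a)$. The triangle with vertices $x,g^{-1}x,p$
has the angle $\pi-\varphi(p)$ at $x$ and the angle $\varphi(gp)$ at
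$g^{-1}x$. Hence $\varphi(gp)\leq\varphi(p)$ by (C2). By Lemma
\ref{defect}, for each $\alpha\in(0,\tau]$ there is $\delta>0$ such that
\begin{equation}\label{drop}
\varphi(gp)\leq\varphi(p)-\delta\quad\text{if }d(x,p)\geq\alpha
\text{ and }\alpha\leq\varphi(p)\leq\pi-\alpha.
\end{equation}
For $\xi\neq b$ the sequence $\varphi(g^n\xi)$ starts below $\pi$ and does
not increase, so by (\ref{drop}) it tends to zero. The same applies to
$g^{-1}$, which proves the first part.

Clearly $Ga\cup Gb\subset\Lambda$. Let $h_ix\to\xi\in\Lambda$ with
$h_i\in G$, and suppose that $\xi$ is not in the closure of $Ga\cup Gb$.
Put $p_i=h_i^{-1}x$. Then there is $\alpha\in(0,\tau]$ such that for
$c\in\{a,b\}$ and all large $i$,
\[\angle_{p_i}(x,c)=\angle_x(h_ix,h_ic)\geq2\alpha.\]
Fix $n\geq0$ and let $z=g^{-n}x$. By (C3) we have
$\angle_{p_i}(x,z)\to0$. So for large $i$ we get
$\angle_{p_i}(z,c)\geq\alpha$, and then $\angle_z(p_i,c)\leq\pi-\alpha$ by
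(C2), for both choices of $c$. This says that
$\alpha\leq\varphi(g^np_i)\leq\pi-\alpha$. Moreover
$d(x,g^np_i)\to\infty$. For large $i$ we can therefore apply (\ref{drop})
to $g^np_i$ for all $0\leq n\leq\pi/\delta$. Then $\varphi$ drops by more
than $\pi$, which is absurd.
\end{proof}

The next lemma and its pigeonhole argument are as in
\cite[Section 4]{H09}, with Lemma \ref{visible} in place of the
asymptoticity theorem used there.

\begin{lemma}\label{pair}
If $h\in\Gamma$ and $h\{a,b\}$ meets $\{a,b\}$, then $h\{a,b\}=\{a,b\}$.
\end{lemma}
\begin{proof}
Replacing $g$ by $g^{-1}$ if necessary, we may assume that $h\gamma$
contains the ray $[hx,a]$. By (C3) we have $\angle_{g^nx}(hx,a)\to\pi$ as
$n\to\infty$, so $d(g^nx,[hx,a])\to0$ by Lemma \ref{visible}. Hence there
are integers $m_n$ and points $z_n\in\gamma[0,\tau]$ with
$g^{-n}hg^{m_n}z_n\to x$. By proper discontinuity, two of the elements
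$g^{-n}hg^{m_n}$ coincide. This gives $g^r=hg^sh^{-1}$ for some integers
$r\neq0$ and $s$. Thus $g^r$ fixes $ha$ and $hb$. By Lemma \ref{attract},
its only fixed points in $\partial X$ are $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Since $\Lambda\neq\{a,b\}$, Lemma \ref{attract} shows that some
$h\in G$ does not preserve $\{a,b\}$. By Lemma \ref{pair}, neither $ha$ nor
$hb$ lies in $\{a,b\}$. So every $G$-orbit in $\Lambda$ has a point outside
$\{a,b\}$. By Lemma \ref{attract}, its closure contains $a$ and $b$, and
hence all of $\Lambda$. An isolated point would belong to the dense orbit
$Ga$, but $a$ is the limit of the points $g^nha\neq a$.

(2) Let $W\subset\Lambda\times\Lambda$ be open and non-empty. We look for
$k\in G$ with an axis and with $(k^+,k^-)\in W$. By conjugation we are free
to replace $W$ by a $G$-translate. By (1) we may then assume that $W$
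contains a pair $(a,hb)$ with $h\in G$ and $hb\neq a$. Let $\theta$ be
given by Proposition \ref{closing} for $K=\{x\}$ and $\rho=1$. Since
$g^{-n}hb\to b$, after a further translation we may assume that
$\angle_x(a,hb)>\pi-\theta$.

The elements $k_n=g^nh^{-1}$ satisfy $k_nx\to a$ and $k_n^{-1}x\to hb$.
For large $n$, Proposition \ref{closing} applies with $m=1$ and
$x_j=k_n^jx$. So $k_n$ has an axis through a point $y_n$ with
$d(x,y_n)\leq1$. The ray $[y_n,k_n^+]$ contains $k_ny_n$, so by (C1) the ray
$[x,k_n^+]$ passes within distance $2$ of $k_nx$. By (C3) we get
$k_n^+\to a$. In the same way $k_n^-\to hb$, and therefore
$(k_n^+,k_n^-)\in W$ for large $n$.

(3) Let $U_1,V_1,U_2,V_2\subset\Lambda$ be open and non-empty. By (2) there
is $k\in G$ with $k^+\in U_2$ and $k^-\in V_1$. By (1) there are
$\xi\in U_1-\{k^-\}$ and $\eta\in V_2-\{k^+\}$. Lemma \ref{attract}, applied
to $k$, shows that for large $n$,
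\[
(\xi,k^{-n}\eta)\in U_1\times V_1\quad\text{and}\quad
k^n(\xi,k^{-n}\eta)=(k^n\xi,\eta)\in U_2\times V_2.
\]
Hence $GW$ is open and dense for every non-empty open
$W\subset\Lambda\times\Lambda$. Let $W$ run through a countable basis.
By Baire's theorem the sets $GW$ have a common point, and its orbit is
dense.
\end{proof}

{\bf Remark:} The theorem applies to $G=\Gamma$. Indeed, if $\Gamma$
preserved $\{a,b\}$, then by the flat strip theorem
\cite[Theorem II.2.13]{BH99} it would preserve $\gamma(\mathbb{R})$ and
so be virtually cyclic. But Dehn twists about two disjoint curves generate
a copy of $\mathbb{Z}^2$.

\section{Invariant measures for the Weil-Petersson flow}

In this section we restate Proposition \ref{closing} for the flow and
deduce Theorem \ref{thm2}. Let $d_S$ denote both the Sasaki distance on
$T^1X$ and its quotient on $\M$. Two vectors are \emph{$\delta$-close} if
their distance is less than $\delta$.

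\begin{lemma}\label{direction}
For every compact $K\subset X$ and every $\epsilon>0$ there is $\rho>0$
such that $u(x,p)$ and $u(y,q)$ are $\epsilon$-close whenever
$x\in\Gamma K$ and $y,p,q\in X$ satisfy $d(x,p)\geq1$, $d(x,y)\leq\rho$ and
$d(p,q)\leq\rho$.
\end{lemma}
\begin{proof}
We may assume that $x\in K$ and $\rho<1/4$. Fix $r\in(0,1/2)$ smaller than
the injectivity radius on $K$. Let $p'\in[x,p]$ and $q'\in[y,q]$ be the
points with parameter $r$. Then $d(p',q')\leq3\rho$ by (C1), and $(x,p')$
lies in a fixed compact subset of $X\times X$ which misses the diagonal.
The claim follows from the continuity of $u$.
\end{proof}

Fix $\epsilon\in(0,1/2)$ and a compactly supported continuous function $f$
on $\M$ with values in a euclidean space and with $|f|\leq1$. Put
\[A_T(v)=\frac1T\int_0^Tf(\Phi^tv)\,dt.\]
Given an invariant probability measure $\mu$, it suffices to find a
periodic measure $\nu$ with $|\int f\,d\nu-\int f\,d\mu|\leq9\epsilon$.

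\begin{definition}
A \emph{$(\delta,R)$-cycle} is a family of orbit segments
$\{\Phi^tv_j\mid0\leq t\leq t_j\}$, indexed by
$j\in\mathbb{Z}/m\mathbb{Z}$ for some $m\geq1$, such that $t_j\geq R$ and
$\Phi^{t_j}v_j$ is $\delta$-close to $v_{j+1}$. Its \emph{average} is
$\sum_jt_jA_{t_j}(v_j)/\sum_jt_j$.
\end{definition}

\begin{proposition}\label{cycle}
For every compact $Q\subset\M$ there are $\delta,R>0$ such that the average
of any $(\delta,R)$-cycle with all $v_j\in Q$ is within $2\epsilon$ of
$\int f\,d\nu$ for some periodic measure $\nu$.
\end{proposition}
\begin{proof}
Choose a compact $K\subset X$ such that $\Gamma K$ contains the footpoints
of all lifts of vectors in $Q\cup{\rm supp}\,f$. Regard $f$ as a uniformly
continuous function on $T^1X$. By Lemma \ref{direction} there is
$\rho\in(0,1/4)$ such that
\begin{equation}\label{uniform}
|f(u(x,p))-f(u(y,q))|\leq\epsilon
\end{equation}
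whenever $d(x,p),d(y,q)\geq1$ and $d(x,y),d(p,q)\leq6\rho$. (If neither $x$
nor $y$ lies in $\Gamma K$, both terms vanish.) Let $\theta,R_0$ be the
constants of Proposition \ref{closing} for $K$ and $\rho$. Put
$R=\max\{R_0+2,6/\epsilon\}$, and let $\delta\leq\rho$.

Lift the segments of a cycle one after another to geodesics
$\gamma_j:[0,t_j]\to X$, $0\leq j\leq m$, so that $\gamma_{j+1}'(0)$ is
$\delta$-close to $\gamma_j'(t_j)$. Then $\gamma_m=k\gamma_0$ for some
$k\in\Gamma$, and we extend the sequence to all $j\in\mathbb{Z}$ by
$\gamma_{j+m}=k\gamma_j$. The points $x_j=\gamma_j(0)$ lie in $\Gamma K$ and
satisfy $d(x_j,x_{j+1})\geq R_0+1$. By Lemma \ref{direction}, the vector
$u(x_j,x_{j+1})$ is close to $\gamma_j'(0)$, while $u(x_j,x_{j-1})$ is close
to $-\gamma_{j-1}'(t_{j-1})$ and hence to $-\gamma_j'(0)$. The errors tend
to zero with $\delta$, independently of the cycle. So we can fix $\delta$
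such that always $\angle_{x_j}(x_{j-1},x_{j+1})>\pi-\theta$.

Proposition \ref{closing} now gives an axis of $k$ through points $y_j$.
Let $\nu$ be the periodic measure on its projection to $\M$, and let
$\sigma_j:[0,\ell_j]\to X$ parametrize $[y_j,y_{j+1}]$. The endpoints of
$\sigma_j$ are within $2\rho$ of those of $\gamma_j$. By (C1) and
(\ref{uniform}), we have $|\ell_j-t_j|\leq1$ and
\[
|f(\sigma_j'(t))-f(\gamma_j'(t))|\leq\epsilon\qquad(0\leq t\leq t_j-2).
\]
Thus the integrals of $f$ along $\sigma_j'$ and $\gamma_j'$ differ by at most
$\epsilon t_j+5$. Sum over one period and divide by $\sum t_j\geq mR$.
Since $|\sum\ell_j-\sum t_j|\leq m$, we find that $\int f\,d\nu$ differs from
the average of the cycle by at most $\epsilon+6/R\leq2\epsilon$.
\end{proof}

Cycles with one segment already give the case treated in \cite{H09}.

\begin{corollary}\label{ergodic}
Every ergodic invariant probability measure $\mu$ lies in the
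weak$^*$-closure of the periodic measures.
\end{corollary}
\begin{proof}
By the theorems of Poincar\'e and Birkhoff there is a recurrent vector $v$
with $A_T(v)\to\int f\,d\mu$. Apply Proposition \ref{cycle} with $Q=\{v\}$ to
a long orbit segment which starts at $v$ and ends $\delta$-close to $v$.
\end{proof}

For a general measure we join several segments.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Poincar\'e recurrence there is a compact set $E\subset\M$ with
$\mu(E)>1-\epsilon$ whose vectors are recurrent in both time directions.
The geodesics in $X$ which they define have both endpoints in the limit
set of $\Gamma$. Let $\delta,R$ be given by Proposition \ref{cycle} for a
compact neighborhood $Q$ of $E$. Decrease $\delta$ so that $Q$ contains the
$\delta$-neighborhood of $E$.

Any $v,w\in E$ can be \emph{linked}, that is, some orbit segment of length
at least $R$ starts $\delta$-close to $v$ and ends $\delta$-close to $w$.
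To see this, take lifts $\tilde v,\tilde w$ with footpoints $x,y$. By Theorem
\ref{thm1}(2) there is $k\in\Gamma$ such that $u(x,k^+)$ is $\delta$-close to
$\tilde v$ and $-u(y,k^-)$ is $\delta$-close to $\tilde w$. The segment
$[x,k^ny]$ starts with the vector $u(x,k^ny)$ and ends with a
$\Gamma$-translate of $-u(y,k^{-n}x)$. So for large $n$ it projects to a link.
A link also serves all nearby pairs. By compactness of $E\times E$, all
links can therefore be chosen of length at most some number $L$.

Let $T=\max\{R,L/\epsilon\}$ and $E_T=E\cap\Phi^{-T}E$. Invariance gives
\[\int A_T\,d\mu=\int f\,d\mu\quad\text{and}\quad\mu(E_T)>1-2\epsilon.\]
So the mean of $A_T$ over $E_T$ is within $4\epsilon$ of $\int f\,d\mu$.
This mean lies in the closed convex hull of $A_T(E_T)$. Hence there are
$v_1,\dots,v_m\in E_T$, not necessarily distinct, with
\[
\Bigl|\frac1m\sum_{j=1}^mA_T(v_j)-\int f\,d\mu\Bigr|\leq5\epsilon.
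\]
Follow each $v_j$ for time $T$ and then link $\Phi^Tv_j$ to $v_{j+1}$, with
indices modulo $m$. This is a $(\delta,R)$-cycle whose segments start in $Q$.
The links make up a proportion of at most $\epsilon$ of its length, so its
average is within $7\epsilon$ of $\int f\,d\mu$. Proposition \ref{cycle}
provides a periodic measure $\nu$ with
$|\int f\,d\nu-\int f\,d\mu|\leq9\epsilon$.
\end{proof}

{\bf Remark:} The use of Theorem \ref{thm1} can be traded for two known
facts: the Liouville measure of $\M$ is finite \cite{M76}, and almost every
orbit for this measure is defined for all times \cite{BMM10}. They imply
that recurrent vectors are dense. Take for $E$ any compact connected set
with $\mu(E)>1-\epsilon$, and choose $Q,\delta,R$ as before. Cover $E$ by
finitely many $\delta/4$-balls which meet $E$ and have recurrent centers.
For each center choose an orbit segment of length at least $R$ which starts
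there and returns to its ball. By connectedness, any $v,w\in E$ are joined
by a string of distinct such segments with jumps smaller than $\delta$.
These strings have bounded total length and can replace the links.

\begin{thebibliography}{BMM10}

\bibitem[B95]{B95} W.~Ballmann, \emph{Lectures on spaces of nonpositive
curvature}, DMV Seminar 25, Birkh\"auser, Basel, 1995.

\bibitem[BH99]{BH99} M.~Bridson, A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, Berlin, 1999.

\bibitem[Br05]{Br05} J.~Brock, \emph{The Weil-Petersson visual sphere},
Geom. Dedicata 115 (2005), 1--18.

\bibitem[BMM10]{BMM10} J.~Brock, H.~Masur, Y.~Minsky, \emph{Asymptotics of
Weil-Petersson geodesics I: ending laminations, recurrence, and flows},
Geom. Funct. Anal. 19 (2010), 1229--1257.

\bibitem[CS10]{CS10} Y.~Coud\`ene, B.~Schapira, \emph{Generic measures for
hyperbolic flows on non-compact spaces}, Israel J. Math. 179 (2010),
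157--172.

\bibitem[DW03]{DW03} G.~Daskalopoulos, R.~Wentworth, \emph{Classification of
Weil-Petersson isometries}, Amer. J. Math. 125 (2003), 941--975.

\bibitem[E96]{E96} P.~Eberlein, \emph{Geometry of nonpositively curved
manifolds}, University of Chicago Press, Chicago, 1996.

\bibitem[GK18]{GK18} K.~Gelfert, D.~Kwietniak, \emph{On density of ergodic
measures and generic points}, Ergodic Theory Dynam. Systems 38 (2018);
arXiv:1404.0456.

\bibitem[H09]{H09} U.~Hamenst\"adt, \emph{Dynamical properties of the
Weil-Petersson metric}, arXiv:0901.4301 (2009).

\bibitem[M76]{M76} H.~Masur, \emph{The extension of the Weil-Petersson metric
to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976), 623--635.

\bibitem[S72]{S72} K.~Sigmund, \emph{On the space of invariant measures for
hyperbolic flows}, Amer. J. Math. 94 (1972), 31--37.

\bibitem[W87]{W87} S.~Wolpert, \emph{Geodesic length functions and the Nielsen
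problem}, J. Differential Geom. 25 (1987), 275--296.

\bibitem[W03]{W03} S.~Wolpert, \emph{Geometry of the Weil-Petersson completion
of Teichm\"uller space}, Surveys in Differential Geometry VIII,
International Press, 2003, 357--393.

\end{thebibliography}

\end{document}
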